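\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\me}{\mathrm{e}}

\begin{document}

\begin{center}
{\LARGE A multi-centre form of the extremal C-metric}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\centerline{\bf Abstract}\medskip
\noindent
We present a closed-form solution of the Einstein--Maxwell equations describing any number $N$ of collinear extremal black holes in uniform acceleration. It contains the extremally charged C-metric and, as a limit, the collinear Majumdar--Papapetrou solution, and it answers a question of Hong and Teo. The metric functions factorise in terms of one polynomial, the $N$-soliton tau function of the Korteweg--de Vries equation. We prove that, apart from conical singularities on the axis, the solution is analytic outside and on all the horizons. We also prove that every choice of positions and non-zero charges, of either sign, occurs. After adding a Melvin background field, we derive a strict inequality between the cone angles of consecutive segments of the axis. It shows that all the conical singularities can be removed only if the charges alternate in sign. Conversely, such regular solutions exist for every $N$ and every set of positions.

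\section{Introduction}

The charged C-metric \cite{KW} represents a uniformly accelerating black hole, together with its mirror image beyond an acceleration horizon. Hong and Teo \cite{HT} showed that its structure function can be brought to the factorised form
\begin{equation}
G(\xi)=(1-\xi^2)(1+r_+A\xi)(1+r_-A\xi)\,,
\end{equation}
and used this to write the extremal solution $r_+=r_-$ explicitly in Weyl coordinates. They asked whether the result can be generalised to several extremal black holes. This would be an accelerating version of the Majumdar--Papapetrou solution \cite{MP}. The difficulty is that the cancellation of forces which makes the latter a linear problem fails once the black holes accelerate.

Factorised forms have since been found with rotation \cite{HT2}, with a cosmological constant \cite{CLT}, and for the type D black holes in general \cite{GP,PV}. All of these have one black hole on each side of the acceleration horizon. Accelerating arrays are known for neutral black holes \cite{DT,AV}. The closest result to ours is Teo's accelerating dihole \cite{Teo}, which has two extremal black holes of opposite sign. Without acceleration there are determinant formulae for arbitrary charged sources \cite{RMM} and for extremal ones \cite{HM}. Such formulae do not by themselves exclude singularities off the axis; for instance, these are excluded in the three-black-hole solutions of \cite{Bahamonde} by interval bounds for particular parameter values. We know of no explicit accelerating solution with two like extremal charges, or with more than two extremal black holes.

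In this paper, we give the solution for all $N$ and all signs. It has parameters $0<k_1<\dots<k_N$ and $c_1,\dots,c_N>0$, which enter through Hirota's polynomial \cite{Hirota}
\begin{equation}\label{tau}
\tau(\xi)=\sum_{I\subset\{1,\dots,N\}}\ \prod_{i\in I}c_i\xi_i\prod_{\substack{i,j\in I\\ i<j}}\gamma_{ij}\,,\qquad
\gamma_{ij}\equiv\Big(\frac{k_i-k_j}{k_i+k_j}\Big)^2,
\end{equation}
in the variables $\xi=(\xi_1,\dots,\xi_N)$. We also set
\begin{equation}
\sigma\equiv\sum_j2k_j\xi_j\frac{\partial\tau}{\partial\xi_j}\,,\qquad W\equiv\frac{\sigma}{\tau}\,,\qquad f_N\equiv\tau(1,\dots,1)\,.
\end{equation}
Let $r,\zeta>0$ be Rindler-type coordinates, let $p=\zeta+ir$, and split
\begin{equation}\label{XY}
s_j(p)\equiv\frac{p-k_j}{p+k_j}=X_jY_j\,,\qquad X_j>0\,,\quad|Y_j|=1\,,
\end{equation}
into modulus and phase. With operations on $X$ and $Y$ understood componentwise, the solution is
\begin{equation}\label{metric}
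\begin{gathered}
\dif s^2=-\zeta^2\frac{S^2}{T^2}\,\dif t^2+\frac{S^2T^2}{f_N^8}\,(\dif r^2+\dif\zeta^2)+r^2\frac{T^2}{S^2}\,\dif\phi^2,\qquad{\cal A}=-\Phi\,\dif t\,,\\
T=\tau(X)\,\tau(1/X)\,,\qquad S=\tau(Y)\,\tau(1/Y)\,,\qquad\Phi=\tfrac12\big[W(X)+W(1/X)\big]\,.
\end{gathered}
\end{equation}
The acceleration horizon is at $\zeta=0$, and the black holes are at $r=0$, $\zeta=k_j$.

One advantage of this form is that every coefficient of $\tau$ is positive, which allows regularity to be proved for all $N$ at once. Another is that the charges $Q_j$, and the cone angles $2\pi\alpha_j$ on the axis between the $j$th and $(j+1)$th black holes, are given by short formulae. We shall show that, even in a Melvin background field of arbitrary strength, they obey
\begin{equation}\label{ineq}
|Q_j+Q_{j+1}|\,\alpha_j^{1/4}<|Q_j|\,\alpha_{j+1}^{1/4}+|Q_{j+1}|\,\alpha_{j-1}^{1/4}\,,\qquad1\le j<N\,.
\end{equation}
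Ernst \cite{Ernst} found that such a field can accelerate one black hole without any conical singularity. By (\ref{ineq}), it cannot do so for two neighbours of like charge. We shall also show that it can do so for any number of alternating charges.

The field equations are verified in Sec.~2. In Sec.~3, we prove regularity and show that the charges are arbitrary. The Weyl form is given in Sec.~4, and the background field is treated in Sec.~5. We conclude with some remaining questions.

\section{Field equations}

We first collect some identities for $\tau$. Let $K={\rm diag}(k_j)$ and $e=(1,\dots,1)^{\rm T}$, and define
\begin{equation}\label{M}
M=D+C\,,\qquad D={\rm diag}\Big(\frac1{2k_jc_j\xi_j}\Big)\,,\qquad C_{ij}=\frac1{k_i+k_j}\,.
\end{equation}
Cauchy's determinant formula gives $\tau=\det M/\det D$. Since $KC+CK=ee^{\rm T}$, it follows that $W={\rm tr}\,(2KCM^{-1})=e^{\rm T}h$, where $h\equiv M^{-1}e$.

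For the moment, let $p$ and $q$ be independent complex numbers. A subscript $p$ will mean that $\xi$ is replaced by $s(p)\xi$. For example, $\tau_{pq}=\tau(s(p)s(q)\xi)$, and a subscript $-p$ undoes a subscript $p$. Everything below follows from
\begin{equation}\label{F}
p-q+W_p-W_q=(p-q)\,\frac{\tau\,\tau_{pq}}{\tau_p\tau_q}\,.
\end{equation}
This is a known identity for solitons of the lattice KdV equation, namely Eq.~(2.45a) of \cite{NAH} with the signs of $p$ and $q$ reversed. We recall its proof. From (\ref{M}),
\begin{equation}
(p-K)M_p=M(p+K)-ee^{\rm T}.
\end{equation}
Taking determinants gives $\tau_p/\tau=1-e^{\rm T}(p+K)^{-1}h$. Acting instead on $h_p$ shows that $(p+W_p)h-(p+K)h_p=M^{-1}Ke$ is independent of $p$. Hence
\[
(p-q+W_p-W_q)\,h=(p+K)h_p-(q+K)h_q\,.
\]
Multiplying by $e^{\rm T}(p+K)^{-1}(q+K)^{-1}$, using the formula for $\tau_p/\tau$, and cancelling $\tau_p-\tau_q$, we obtain (\ref{F}).

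Now introduce the operator
\begin{equation}
\delta_p\equiv\sum_j\frac{2k_j}{p^2-k_j^2}\,\xi_j\frac{\partial}{\partial\xi_j}\,,
\end{equation}
for which $\partial_p\tau_p=\delta_p\tau_p$ and $\delta_{-p}=\delta_p$. Take the limit $q\to p$ of (\ref{F}) divided by $p-q$, and separately take the logarithmic derivative of (\ref{F}) with respect to $q$. After a shift of $\xi$, the results are
\begin{align}
H(p,\xi)\equiv1+\delta_pW&=\frac{\tau_p\tau_{-p}}{\tau^2}\,,\label{F1}\\
\delta_q\ln\frac{\tau_p}{\tau}&=\frac1{p-q}\Big(1-\frac{\tau_q\tau_{p,-q}}{\tau\,\tau_p}\Big)\,.\label{F2}
\end{align}
The left-hand side of (\ref{F2}) is even in $q$. Imposing this on the right-hand side, and then exchanging $p$ and $q$, we find the bilinear identity
\begin{equation}\label{F3}
(p+q)\,\tau_p\tau_{-p,q}+(p-q)\,\tau_{-p}\tau_{pq}=2p\,\tau\,\tau_q\,.
\end{equation}

We now set $p=\zeta+ir$ and $q=\zeta-ir$. Write the metric as
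\begin{equation}
\dif s^2=-V^2\dif t^2+\Omega^2(\dif r^2+\dif\zeta^2)+U^2\dif\phi^2,
\end{equation}
with $V=\zeta S/T$, $U=rT/S$ and $\Omega=ST/f_N^4$. The function $\rho\equiv UV=r\zeta=(p^2-q^2)/4i$ is harmonic in the $(r,\zeta)$ plane. The Einstein--Maxwell equations therefore reduce to the standard electrostatic Weyl system \cite{Exact},
\begin{align}
\nabla\cdot(\rho V^{-2}\nabla\Phi)&=0\,,\label{EM1}\\
\nabla\cdot(\rho\nabla\ln V)&=\rho V^{-2}(\nabla\Phi)^2,\label{EM2}\\
2\,\partial_p\rho\,\partial_p\ln\Omega&=\partial_p^2\rho-2\,\partial_pU\partial_pV-2UV^{-1}(\partial_p\Phi)^2,\label{EM3}
\end{align}
where $\nabla=(\partial_r,\partial_\zeta)$.

The key observation is that $s(p)=XY$ and $s(q)=X/Y$. The four arguments of $\tau$ in (\ref{metric}) are thus the corners of one cell of the lattice of shifts:
\begin{equation}
Y=s(p)/X\,,\qquad1/Y=s(q)/X\,,\qquad X=s(p)s(q)/X\,.
\end{equation}
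We attach a potential to each corner, namely
\begin{equation}
E_\pm\equiv W(X^{\pm1})\pm\zeta\,,\qquad\chi\equiv W(Y)+ir\,,\qquad\bar\chi=W(1/Y)-ir\,.
\end{equation}
Apply (\ref{F}) at $\xi=1/X$, and again at $\xi=Y$ with $(p,q)$ replaced by $(q,-p)$. This gives $\chi-\bar\chi=2iU$ and $E_+-E_-=2V$, so that
\begin{equation}\label{pot}
E_\pm=\Phi\pm V\,,\qquad\chi=\psi+iU\,,
\end{equation}
with $\psi$ real. Since $X^2=s(p)s(q)$ and $Y^2=s(p)/s(q)$, the derivative $\partial_p$ acts as $\frac12\delta_p$ on functions of $X$ or $Y$, and as $-\frac12\delta_p$ on functions of $1/X$ or $1/Y$. Hence
\begin{equation}\label{der}
2\partial_pE_\pm=\pm H(p,X^{\pm1})\,,\qquad2\partial_p\chi=H(p,Y)\,,\qquad2\partial_p\bar\chi=-H(p,1/Y)\,,
\end{equation}
and similarly $2\partial_qE_+=H(q,X)$.

To check (\ref{EM1}), evaluate (\ref{F3}) at $\xi=Y$ and eliminate $\tau_p$ and $\tau_{pq}$ using (\ref{F1}). The result is $V\partial_p\chi+iU\partial_pE_+=p/2$. As $i\partial_p(UV)=p/2$, this is equivalent to
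\begin{equation}\label{dual}
\partial_p\psi=-iUV^{-1}\partial_p\Phi\,.
\end{equation}
So $\psi$ is the magnetic potential dual to $\Phi$, and (\ref{EM1}) is the integrability condition of (\ref{dual}).

To check (\ref{EM2}), apply (\ref{F2}) to the two factors $\tau_{\pm p}/\tau$ in (\ref{F1}). Then eliminate $\tau_{p,-q}$ using (\ref{F3}) with $q\to-q$. We get
\begin{equation}
\delta_q\ln H(p,\xi)=\frac{2}{p^2-q^2}\Big[q-p\,\frac{H(q,\xi)}{H(p,\xi)}\Big]+\frac{2H(q,\xi)}{p+q}\,\frac{\tau\,\tau_{-p,-q}}{\tau_{-p}\tau_{-q}}\,.
\end{equation}
At $\xi=X$ the last term is $H(q,X)/V$, and (\ref{der}) turns this equation into
\begin{equation}
\partial_p\partial_qE_++\frac{p\,\partial_qE_+-q\,\partial_pE_+}{p^2-q^2}=\frac{\partial_pE_+\partial_qE_+}{V}\,.
\end{equation}
In other words, $\nabla\cdot(\rho\nabla E_+)=\rho V^{-1}(\nabla E_+)^2$. Substituting $E_+=\Phi+V$ and using (\ref{EM1}) leaves (\ref{EM2}).

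Finally, (\ref{F2}) with $q=-p$ reads $2p\,\delta_p\ln(\tau_p/\tau)=1-H(p,\xi)H(p,s(p)\xi)$. Adding its values at $\xi=1/Y$ and $\xi=1/X$, we have
\begin{equation}
p\,\partial_p\ln(ST)=\tfrac12+\partial_p\bar\chi\,\partial_pE_++\partial_p\chi\,\partial_pE_-=\tfrac12+2\,\partial_p\Phi\,\partial_p\psi-2i\,\partial_pU\partial_pV\,.
\end{equation}
In view of (\ref{dual}), this is (\ref{EM3}). Thus (\ref{metric}) solves all the field equations.

We remark that the underlying link between integrable systems is not new. Nijhoff, Hone and Joshi \cite{NHJ} promoted the lattice parameters $p,q$ to independent variables. Tongas, Tsoubelis and Xenitidis \cite{TTX} related the resulting equation to the Ernst equation. The interpretation of the conformal factor as a tau function is discussed in \cite{MSW}. Here these ideas are applied to the solitons of \cite{NAH}, evaluated at half-integer lattice sites.

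\section{Properties}

Let us write out (\ref{XY}) as
\begin{equation}\label{XYexp}
X_j^{\pm1}=\frac{r^2+\zeta^2+k_j^2\mp2k_j\zeta}{2R_j}\,,\qquad
Y_j^{\pm1}=\frac{r^2+\zeta^2-k_j^2\pm2ik_jr}{2R_j}\,,
\end{equation}
where $2R_j=[(r^2+\zeta^2+k_j^2)^2-4k_j^2\zeta^2]^{1/2}$. The reflections $\zeta\to-\zeta$ and $r\to-r$ invert $X$ and $Y$, respectively. Hence $S$, $T$, $T\Phi$ and $S\psi$ are polynomials in $r^2$, $\zeta^2$ and the $1/R_j$. Away from the black holes, a singularity can only arise from a zero of $S$ or $T$, or as a cone on the axis.

Clearly $T>1$, since all the $X_j$ are positive. Moreover, $\tau(\xi)\neq0$ whenever all the ${\rm Im}\,\xi_j$ have the same strict sign. Indeed, ${\rm Im}\,(u^\dagger Mu)=\sum_j{\rm Im}\,D_{jj}\,|u_j|^2$ then vanishes only for $u=0$, so $M$ is invertible. It follows that $S=|\tau(Y)|^2>0$ for $r>0$. As $r^2+\zeta^2\to\infty$, we have $X_j,Y_j\to1$, and the metric approaches flat space in Rindler coordinates.

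On $\zeta=0$ we have $X_j=1$, so $T=f_N^2$ and $\Phi$ is constant. In the coordinates $x^0=\zeta\sinh t$ and $x^3=\zeta\cosh t$, the metric takes the usual boost-rotation symmetric form \cite{BS}:
\begin{equation}
\dif s^2=\Omega^2\big[\dif r^2+(\dif x^3)^2-(\dif x^0)^2\big]+U^2\dif\phi^2
+\frac{S^2(T^4-f_N^8)}{f_N^8T^2\zeta^2}\,(x^3\dif x^0-x^0\dif x^3)^2.
\end{equation}
This is analytic across $\zeta^2=0$, and so is $\cal A$ once the constant is subtracted from $\Phi$. In the regions $\zeta^2<0$, (\ref{XYexp}) shows that the $X_j$ and $Y_j$ are all phases, and that the ${\rm Im}\,X_j$ have a common strict sign. So there too $T=|\tau(X)|^2>0$, and $S>0$ for $r>0$. The solution therefore extends over all values of $x^0$ and $x^3$, with the mirror black holes lying at $x^3<0$.

The black holes divide the axis $r=0$ into segments $k_j<\zeta<k_{j+1}$, where $j=0,\dots,N$, $k_0=0$ and $k_{N+1}=\infty$. Segment $0$ continues into $\zeta^2<0$. On segment $j$ we have $Y=\eta^j$, the vector whose first $j$ entries are $+1$ and whose other entries are $-1$. Define
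\begin{equation}
v_j=(f_j,g_j)\equiv\big(\tau(\eta^j),\sigma(\eta^j)\big)\,,\qquad[v_i,v_j]\equiv f_ig_j-g_if_j\,.
\end{equation}
We assume that no $f_j$ vanishes. Then $S=f_j^2>0$ and $\psi=\psi_j\equiv g_j/f_j$ on segment $j$. Taking $\phi$ to have period $2\pi$, the cone angle there is $2\pi\alpha_j$, where
\begin{equation}\label{alpha}
\alpha_j=\lim_{r\to0}\frac{U}{r\Omega}=\Big(\frac{f_N}{f_j}\Big)^4.
\end{equation}
The outermost segment is regular. Since $|f_j|<f_N$ for $j<N$, each of the others carries a strut.

To examine the $j$th black hole, put $p=k_j+\varrho\,\me^{i\theta}$. Then $X_j=\varrho/|p+k_j|$, and all the $X_i$ and $Y_i$ are analytic in $(\varrho,\theta)$ at $\varrho=0$. Let $\tau^{(j)}$ denote $\tau$ with $\xi_j=0$, and let $\gamma_j$ be the vector with entries $\gamma_{ij}$. From (\ref{tau}),
\begin{equation}\label{split}
\tau(\xi)=\tau^{(j)}(\xi)+c_j\xi_j\,\tau^{(j)}(\gamma_j\xi)\,.
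\end{equation}
Hence $\varrho T$ is analytic, and
\[
\varrho T=c_j|p+k_j|\,\tau^{(j)}(X)\,\tau^{(j)}(\gamma_j/X)+{\rm const}\times\varrho+O(\varrho^2)\,.
\]
At $\varrho=0$ we have $X_i^2=\gamma_{ij}$ for $i\ne j$. The two factors $\tau^{(j)}$ therefore agree there, and their first-order variations cancel. This gives
\begin{equation}\label{a}
\varrho T=a_j\Big[1+\frac{\varrho\cos\theta}{2k_j}+{\rm const}\times\varrho+O(\varrho^2)\Big]\,,\qquad
a_j\equiv2k_jc_j\,\tau^{(j)}(\sqrt{\gamma_j})^2>0\,.
\end{equation}
Also at $\varrho=0$, we have $Y_j=\me^{i\theta}$ and $Y_i=\eta^j_i$ for $i\neq j$, so that
\begin{equation}\label{hor}
\big(\tau(Y),\sigma(Y)\big)=\me^{i\theta/2}\big(v_j\cos\tfrac\theta2-iv_{j-1}\sin\tfrac\theta2\big)\,.
\end{equation}
In particular $S=f_j^2\cos^2\frac\theta2+f_{j-1}^2\sin^2\frac\theta2>0$ there.

Now (\ref{a}) shows that $\beta\equiv(\varrho T)^2/(f_N^4\zeta)=\beta_0+\beta_1\varrho+O(\varrho^2)$, where $\beta_0>0$ and $\beta_1$ are independent of $\theta$. With $\dif t_*=\dif t+(\beta_0+\beta_1\varrho)\varrho^{-2}\dif\varrho$, the metric becomes
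\begin{align}
\dif s^2={}&\Big(\frac{\zeta S}{\varrho T}\Big)^2\Big[-\varrho^2\dif t_*^2+2(\beta_0+\beta_1\varrho)\,\dif t_*\dif\varrho+\frac{\beta^2-(\beta_0+\beta_1\varrho)^2}{\varrho^2}\,\dif\varrho^2\Big]\nonumber\\
&+(\varrho T)^2\Big[\frac{S^2}{f_N^8}\,\dif\theta^2+\frac{\sin^2\theta}{S^2}\,\dif\phi^2\Big]\,.
\end{align}
This is analytic and non-degenerate across $\varrho=0$. Its coefficients are even in $\theta$, so the only singularities at the poles are the cones (\ref{alpha}). The Maxwell field is also analytic, being dual to $\dif\psi\wedge\dif\phi$. Thus $\varrho=0$ is a degenerate Killing horizon, of area $4\pi a_j^2/f_N^4$.

On this horizon ${\rm Im}\,\chi=U=a_j\sin\theta/S$. Comparing with (\ref{hor}), we obtain
\begin{equation}\label{wr}
[v_{j-1},v_j]=2a_j>0\,.
\end{equation}
Being polynomial in the $c_i$, this identity holds even when some $f_i$ vanishes. By (\ref{dual}) and Gauss's law, the charge of the black hole is
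\begin{equation}\label{Q}
Q_j=\tfrac12(\psi_j-\psi_{j-1})=\frac{a_j}{f_{j-1}f_j}\,.
\end{equation}
Its area can then be written as $4\pi Q_j^2/\sqrt{\alpha_{j-1}\alpha_j}$. For small $c_j$, all the charges are positive, with $Q_j\simeq2k_jc_j$.

We now show that, for given $k_j$, {\it every set of non-zero charges is attained.} Consider the sheared vectors $\hat v_j=(f_j,\,g_j-\psi_Nf_j)$, whose slopes are $\psi_j-\psi_N$. Prescribing the charges amounts to prescribing the non-vertical lines $L_j$ through the origin on which they lie. Here $L_N$ is horizontal and $L_{j-1}\neq L_j$. Let $\vartheta_j^*\in(0,\pi)$ be the anticlockwise angle from $L_{j-1}$ to $L_j$. Let $\vartheta_j(c)$ be the angle between $\hat v_{j-1}$ and $\hat v_j$, which by (\ref{wr}) is also anticlockwise and in $(0,\pi)$. As $\hat v_N$ always lies on $L_N$, it suffices to solve $\vartheta_j(c)=\vartheta_j^*$ for all $j$.

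The vectors $v_j/\prod_i(1+c_i)$ are polynomials in $c_i/(1+c_i)$, so they extend continuously to the closed cube $[0,\infty]^N$. The same is true of $\psi_N$, because $\tau$ has positive coefficients. By (\ref{split}), setting $c_i=0$ deletes the $i$th black hole. Setting $c_i=\infty$ deletes it, replaces $c_l$ by $\gamma_{il}c_l$, and applies a shear and a non-zero factor to the vector. At any boundary point, each extended vector is therefore the image under an invertible map of a vector belonging to a smaller system. It is non-zero by (\ref{wr}), or because the empty system has $v_0=(1,0)$. Hence the $\vartheta_j$ are continuous on the closed cube.

On the face $c_j=0$ we have $v_{j-1}=v_j$, so $\vartheta_j=0$. On the face $c_j=\infty$ we have $v_{j-1}=-v_j$, so $\vartheta_j=\pi$. The Poincar\'e--Miranda theorem \cite{Miranda} states that a continuous map from a cube to $\mathbb R^N$ has a zero if, for every $j$, its $j$th component has opposite signs on the $j$th pair of faces. Applied to $\vartheta_j-\vartheta_j^*$, it gives the required $c$. This point cannot lie on a face, and it has all $f_j\neq0$ because no $L_j$ is vertical.

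The solution with these data is unique in the usual harmonic-map sense \cite{Weinstein}. Equations (\ref{EM1}) and (\ref{EM2}) say that $\chi$ is an axisymmetric harmonic map into the hyperbolic plane, defined on $\mathbb R^3$ minus the line $\rho=0$. The hyperbolic distance between two such maps is subharmonic. If it is bounded and tends to zero at infinity, it extends across the line and vanishes by the maximum principle.

Lastly, we take the limit of zero acceleration. Set
\begin{equation}
k_j=A^{-1}+\ell_j\,,\qquad c_j=\tfrac12m_jA\,,\qquad\zeta=A^{-1}+z'\,,\qquad t=At'\,,
\end{equation}
and let $A\to0$. Since $\gamma_{ij}=O(A^2)$, we find that $S\to1$, $f_N\to1$ and
\begin{equation}
T\to1+\sum_j\frac{m_j}{\sqrt{r^2+(z'-\ell_j)^2}}\,,\qquad{\cal A}\to(T^{-1}-1)\,\dif t'.
\end{equation}
The metric becomes $-T^{-2}\dif t'^2+T^2(\dif r^2+\dif z'^2+r^2\dif\phi^2)$, the collinear Majumdar--Papapetrou solution.

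\section{Weyl form}

The Weyl coordinates of the solution are $\rho=r\zeta$ and $z=\frac12(r^2-\zeta^2)$. Writing $z_j=-\frac12k_j^2$, we have
\begin{equation}
R_j=\sqrt{\rho^2+(z-z_j)^2}\,,\qquad R_0\equiv\sqrt{\rho^2+z^2}\,,
\end{equation}
and (\ref{XYexp}) becomes
\begin{equation}
X_j^{\pm1}=\frac{R_0-z_j\mp k_j\sqrt{R_0-z}}{R_j}\,,\qquad
Y_j^{\pm1}=\frac{R_0+z_j\pm ik_j\sqrt{R_0+z}}{R_j}\,.
\end{equation}
The square roots shown here cancel in $S$, $T$ and $\Phi$. The metric is
\begin{equation}\label{Weyl}
\begin{gathered}
\dif s^2=-\me^{2\lambda}\dif t^2+\me^{2(\nu-\lambda)}(\dif\rho^2+\dif z^2)+\me^{-2\lambda}\rho^2\dif\phi^2,\\
\me^{2\lambda}=(R_0-z)\,\frac{S^2}{T^2}\,,\qquad\me^{2(\nu-\lambda)}=\frac{S^2T^2}{2f_N^8R_0}\,.
\end{gathered}
\end{equation}
Its rod structure consists of the semi-infinite rod $z>0$, which is the acceleration horizon, and $N$ rods of zero length at $z_N<\dots<z_1<0$.

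For $N=1$ and $c_1<1$, define $m$ and $A$ by $mA=2c_1/(1+c_1^2)$ and $k_1^2=(1-m^2A^2)/A^2$. Then
\begin{equation}
T=(1+c_1^2)\,\frac{R_1+mA(R_0-z_1)}{R_1}\,,\qquad
S=(1+c_1^2)\,\frac{R_1+mA(R_0+z_1)}{R_1}\,.
\end{equation}
After a translation of $z$, (\ref{Weyl}) is Eq.~(33) of \cite{HT}, up to a constant factor $(1-mA)^4$ in $\me^{2\nu}$. This factor reflects our choice of period for $\phi$. The two brackets in that equation are thus the first instances of $T$ and $S$, and (\ref{Weyl}) is the generalisation sought in \cite{HT}.

\section{Background field}

By electromagnetic duality, we may regard the black holes as magnetically charged, with ${\cal A}=(\psi-\psi_N)\,\dif\phi$. A Melvin field of strength $B=2b$ is then added by the Harrison transformation \cite{Harrison,Ernst}. This acts as
\begin{equation}
\chi-\psi_N\ \to\ \hat\chi=\frac{\chi-\psi_N}{1+b(\chi-\psi_N)}\,,
\end{equation}
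and leaves $UV$ and $U\Omega$ unchanged. The new gauge field is ${\rm Re}\,\hat\chi\,\dif\phi$. The new metric is again (\ref{metric}), with $S$ replaced by
\begin{equation}
\hat S=S\,|1+b(\chi-\psi_N)|^2=\big|\tau(Y)+b\,[\sigma(Y)+(ir-\psi_N)\tau(Y)]\big|^2.
\end{equation}
This is positive for $r>0$, since ${\rm Im}\,\chi>0$. On the axis and horizons, the effect is to replace $v_j$ by
\begin{equation}\label{hat}
\hat v_j=(\hat f_j,\hat g_j)\,,\qquad\hat g_j=g_j-\psi_Nf_j\,,\qquad\hat f_j=f_j+b\,\hat g_j\,.
\end{equation}
The map (\ref{hat}) has unit determinant, and $\hat v_N=(f_N,0)$. The regularity proofs of Sec.~3 therefore carry over, with the assumption $\hat f_j\ne0$ in place of $f_j\ne0$. So does the proof that all non-zero charges occur, for any given $b$. We now have
\begin{equation}\label{hatQ}
\alpha_j=\Big(\frac{f_N}{\hat f_j}\Big)^4,\qquad Q_j=\frac{[v_{j-1},v_j]}{2\hat f_{j-1}\hat f_j}\,,\qquad
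Q_j+Q_{j+1}=\frac{[v_{j-1},v_{j+1}]}{2\hat f_{j-1}\hat f_{j+1}}\,.
\end{equation}
It follows that (\ref{ineq}) is equivalent to
\begin{equation}\label{tri}
\big|[v_{j-1},v_{j+1}]\big|<[v_{j-1},v_j]+[v_j,v_{j+1}]\,,
\end{equation}
which does not involve $b$.

To prove (\ref{tri}), we let $p$ and $q$ be independent again, and define $w(p)\equiv(\tau_{pp},\,\sigma_{pp}+2p\,\tau_{pp})$. Apply (\ref{F}) at $s(p)\xi$ and at $s(q)\xi$, and add the results to get
\begin{equation}
[w(p),w(q)]=\frac{q-p}{\tau_{pq}}\,\big(\tau_q\tau_{pp}\tau_{pqq}+\tau_p\tau_{qq}\tau_{ppq}\big)\,.
\end{equation}
On the other hand, (\ref{F3}) at $s(p)\xi$ reads
\[
(p+q)\,\tau_{pp}\tau_q+(p-q)\,\tau\,\tau_{ppq}=2p\,\tau_p\tau_{pq}\,.
\]
Multiply this by $\tau_{pqq}$, and add the same equation with $p$ and $q$ exchanged. The terms containing $\tau$ cancel, and we arrive at
\begin{equation}\label{ww}
[w(p),w(q)]=2\,\frac{q-p}{q+p}\,\big(p\,\tau_p\tau_{pqq}+q\,\tau_q\tau_{ppq}\big)\,.
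\end{equation}

Now take $\xi=\eta^j$, $p=k_j$ and $q=k_{j+1}$. Then $\eta^j_is_i(p)\geq0$ and $\eta^j_is_i(q)\ge0$ for every $i$. Each $\tau$ on the right of (\ref{ww}) carries an odd number of shifts, so it has non-negative arguments and is at least $1$. By (\ref{split}),
\[
v_j-v_{j-1}=2c_j\,w(k_j)\,,\qquad v_{j+1}-v_j=2c_{j+1}\,w(k_{j+1})\,.
\]
Hence $[v_j-v_{j-1},v_{j+1}-v_j]>0$. This is (\ref{tri}) without the modulus signs.

The other sign follows by charge conjugation. Let $c_j^*=1/(c_j\prod_{i\neq j}\gamma_{ij})$, and let $\mu=\prod_ic_i\prod_{i<l}\gamma_{il}$. Replacing each subset in (\ref{tau}) by its complement gives $\tau(\xi)=\mu\,\xi_1\cdots\xi_N\,\tau^*(1/\xi)$. Therefore
\begin{equation}
v_j=(-1)^{N-j}\mu\,\Big(f_j^*,\ 2f_j^*\sum\nolimits_ik_i-g_j^*\Big)\,.
\end{equation}
It follows that $[v_{j-1},v_j]=\mu^2[v^*_{j-1},v^*_j]$, whereas $[v_{j-1},v_{j+1}]=-\mu^2[v^*_{j-1},v^*_{j+1}]$. Applying the previous result to $c^*$ completes the proof of (\ref{tri}), and hence of (\ref{ineq}). The two sides of (\ref{ineq}) become equal in the Majumdar--Papapetrou limit, so it cannot be improved by a constant factor.

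If there are no conical singularities, (\ref{ineq}) reduces to $|Q_j+Q_{j+1}|<|Q_j|+|Q_{j+1}|$. Thus {\it neighbouring charges must have opposite signs.} In particular, the extremal Ernst solution is the only member of the family with like charges and a regular axis.

Conversely, we show that {\it for every $N$ and all $k_1<\dots<k_N$, there is a one-parameter family of solutions with no conical singularities.} Define
\begin{equation}
P_j\equiv v_j+(-1)^jv_{j-1}\,,\qquad j=1,\dots,N\,.
\end{equation}
These vectors are non-zero by (\ref{wr}). Suppose that they are all parallel, and take a non-zero linear functional that annihilates them. Its values on $v_0,\dots,v_N$ agree up to sign, and are non-zero by (\ref{wr}). We normalise it to equal $f_N$ on $v_N$. It is then of the form $f+b(g-\psi_Nf)$ for a unique $b$. For this $b$ we have $\hat f_j=(-1)^{j+1}\hat f_{j-1}$. By (\ref{hatQ}), all $\alpha_j=1$, and $Q_j$ has the sign of $(-1)^{j+1}$. It remains to solve the $N-1$ equations $[P_j,P_{j+1}]=0$.

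Fix $j$, and write $p=k_j$, $q=k_{j+1}$ and $\gamma=\gamma_{j,j+1}$. Let $\xi$ be $\eta^j$ with its $j$th and $(j+1)$th entries set to zero. By (\ref{split}), the vectors $v_{j-1}$, $v_j$ and $v_{j+1}$ are the values of
\begin{equation}
w_0+\eta\,c_jw_1+\eta'c_{j+1}w_2+\eta\eta'\gamma\,c_jc_{j+1}w_3
\end{equation}
at $(\eta,\eta')=(-1,-1)$, $(1,-1)$ and $(1,1)$, respectively. Here
\[
w_0=(\tau,\sigma)\,,\quad w_1=w(p)\,,\quad w_2=w(q)\,,\quad w_3=\big(\tau_{ppqq},\,\sigma_{ppqq}+2(p+q)\tau_{ppqq}\big)\,,
\]
and these are independent of $c_j$ and $c_{j+1}$. Using (\ref{F}) with the pairs $(p,-p)$ and $(q,-q)$, we find
\begin{equation}
[w_0,w_1]=2p\,\tau_p^2\,,\quad[w_0,w_2]=2q\,\tau_q^2\,,\quad[w_1,w_3]=2q\,\tau_{ppq}^2\,,\quad[w_2,w_3]=2p\,\tau_{pqq}^2\,.
\end{equation}
The equation $[P_j,P_{j+1}]=0$ then becomes
\begin{equation}\label{bal}
\begin{aligned}
\gamma q\,\tau_{ppq}^2\,c_jc_{j+1}&=p\,\tau_p^2-\tfrac12\gamma\,c_{j+1}[w_0,w_3]&&\quad(j\ \text{odd})\,,\\
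\gamma p\,\tau_{pqq}^2\,c_jc_{j+1}&=q\,\tau_q^2+\tfrac12\gamma\,c_j[w_0,w_3]&&\quad(j\ \text{even})\,.
\end{aligned}
\end{equation}

Set $\epsilon_i=1/c_i$ for odd $i$, and $\epsilon_i=c_i$ for even $i$. Divide (\ref{bal}) by the product of the $c_i^2$ over all odd $i\neq j,j+1$. Each squared tau function becomes a polynomial in $\epsilon$ with a positive constant term. Each term containing $[w_0,w_3]$ becomes a polynomial that vanishes at $\epsilon=0$. Since $c_jc_{j+1}=(\epsilon_{j+1}/\epsilon_j)^{\pm1}$, the equations take the form
\begin{equation}
\epsilon_{j+1}=\epsilon_j\,F_j(\epsilon)\,,\qquad j=1,\dots,N-1\,,
\end{equation}
where $F_j$ is analytic near $\epsilon=0$ and $F_j(0)>0$. At $\epsilon=0$, the Jacobian of this system with respect to $\epsilon_2,\dots,\epsilon_N$ is triangular with unit diagonal. The implicit function theorem gives a solution for every small $\epsilon_1>0$, and all its components are positive because $F_j>0$. This proves the claim.

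For $N=2$, (\ref{bal}) is solved for every $c_1>0$ by
\begin{equation}
c_2=\frac{k_1}{\gamma_{12}\,(k_1+k_2+k_2c_1)}\,.
\end{equation}
This case is a dihole, and should be compared with the accelerating dihole of \cite{Teo} and the static one balanced by a Melvin field in \cite{Emparan}. It also provides a check. When $\ell\equiv k_2-k_1\ll k_1$ with $c_1$ fixed, (\ref{hatQ}) gives $Q_1\simeq2k_1c_1\gamma_{12}$ and $Q_2\simeq-2k_1(2+c_1)\gamma_{12}$. Hence $\ell^2\simeq k_1(|Q_2|-Q_1)$. This is the Newtonian condition for two extremal particles, attracting with force $2|Q_1Q_2|/\ell^2$ in a uniform field, to share the acceleration $1/k_1$.

\section{Discussion}

We have extended the extremal C-metric to any number of black holes, with arbitrary positions on the axis and arbitrary non-zero charges. The solution keeps a factorised form for every $N$, and questions of regularity and balance reduce to the positivity of the single polynomial (\ref{tau}). Physically, acceleration removes the neutral equilibrium of the Majumdar--Papapetrou solution. If the two outer segments of the axis adjoining a like-charged pair are regular, (\ref{ineq}) forces $\alpha_j<1$ on the segment between them. The pair must then be tied together by a string.

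Several questions remain. We have determined which sign patterns can be balanced by a Melvin field, but not the full range of charge magnitudes, nor whether any of the balanced solutions is stable. The obstruction (\ref{ineq}) applies to the family constructed here, and so to any solution covered by the uniqueness statement of Sec.~3. It says nothing about configurations that are not collinear.

It would also be natural to allow non-extremal horizons. The derivation in Sec.~2 rests on the identity (\ref{F}), which has a counterpart for the finite-gap solutions of the KdV equation. This suggests that replacing each soliton by a spectral band would open the corresponding point in the rod structure into a rod of finite length. We have not carried this out.

\end{document}
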